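\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Sharp limit on the lateral Casimir interaction between deeply corrugated dielectric and metallic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much work the lateral Casimir force can do between two corrugated plates of given nonmagnetic materials, crest-to-crest gap $d$, and corrugation depths. The treatment is exact in the dielectric contrast and in the amplitudes, and covers all profiles and periods. The lateral energy barrier per unit area never exceeds $\Delta/2$, where $\Delta$ is a second difference of flat-plate Lifshitz energies. Rectangular gratings with equally wide ridges and grooves approach this value at long periods, so the bound is optimal. Over all materials and depths, the supremum is $\pi^2\hbar c/(1440\,d^3)$. We also prove that the lateral force per unit area is below $0.172$ times the pressure between ideal mirrors at distance $d$. For rectangular gratings we obtain a sharp bound on the peak force averaged over the ridge width. These results rest on a positivity property of pairwise summation that holds at all orders of multiple scattering.
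\end{abstract}

\maketitle

\section{Introduction}

Neutral bodies interact through the fluctuations of the electromagnetic field~\cite{Casimir}. For flat plates, the Lifshitz formula gives the interaction in terms of the permittivities~\cite{Lifshitz}. Other shapes are much harder to treat, because the interaction is not a sum over pairs of volume elements.

When both plates are corrugated, the energy depends on their lateral position. The resulting force was predicted in Ref.~\cite{GK} and measured in Refs.~\cite{Chen,Chiu}. It drives proposed contactless gears and ratchets~\cite{rack,ratchet}. The work that such a device can deliver in one stroke is limited by the {\it lateral barrier}, the difference between the largest and the smallest energy met as one plate slides over the other. A designer would like to know which profile gives the largest barrier, and how large it is.

Existing methods treat one profile at a time. Shallow corrugations are described by second order perturbation theory~\cite{Emig03,Rodrigues}. Deep ones have been computed numerically, for ideal metals~\cite{BE} and for real materials~\cite{Chiu,LM,Lussange}. Azari and Miri~\cite{AM} applied the lowest order of dielectric contrast perturbation theory (DCP)~\cite{DCP} to deep sinusoidal, sawtooth, and rectangular profiles. They found strongly nonsinusoidal forces, including a plateau for rectangular gratings, and proposed to engineer the force through the geometry. The error of that approximation is not controlled: for the experiment of Ref.~\cite{Chiu} it gives $89.7$~pN, against a measured $52.5\pm12$~pN. Shape-independent limits have been derived for the force~\cite{Venkataram} and the torque~\cite{Strekha} on a point dipole near a structured body. To our knowledge, no sharp limit is known for the lateral interaction of two extended plates.

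Here we find the supremum of the barrier over all profiles and periods, for any two nonmagnetic materials, without truncating the expansion in the contrast or in the amplitudes. We then bound the force itself, and establish the plateau of Ref.~\cite{AM} in the exact theory, as a limit in the mean. The main tool is an inclusion--exclusion inequality for the Casimir energy.

\section{Theoretical Formulation}

We consider two bodies $\Omega_1$ and $\Omega_2$ in vacuum at zero temperature. They have $\mu=1$ and local permittivities $\epsilon_j(i\xi)$, continuous in the imaginary frequency, with $1<\epsilon_j(i\xi)<\infty$ for $\xi>0$. This includes the plasma, Drude, and Drude--Lorentz models. We set $c=1$ except in final formulas.

We call the bodies {\it admissible} if they are measurable sets, periodic under a common lattice of lateral translations, and satisfy $\Omega_j^-\subset\Omega_j\subset\Omega_j^+$, where
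\begin{equation}
\begin{array}{ll}
\Omega_1^+=\{z<0\},\qquad & \Omega_1^-=\{z<-D_1\},\\
\Omega_2^+=\{z>d\},\qquad & \Omega_2^-=\{z>d+D_2\}.
\end{array}
\end{equation}
Thus $d>0$ is the gap between the crest planes, and $D_j$ bounds the depth of the corrugation. We allow $D_j=\infty$, in which case $\Omega_j^-$ is empty. Overhangs, cavities, and two-dimensional patterns are admissible. For sinusoids with amplitudes $a_j$ and mean separation $H$, one has $D_j=2a_j$ and $d=H-a_1-a_2$.

Let $E_C$ be the Casimir energy, $A$ the area, and $W(\Omega_1,\Omega_2)=-E_C/A$ the binding energy per unit area. We write $W(b)$ when plate 2 is displaced by $b\lambda$ along $x$, where $\lambda$ is the period in that direction. The lateral force and the barrier are
\begin{equation}
\frac{F^{\rm lat}}{A}=\frac1\lambda\frac{\partial W}{\partial b},\qquad
B=\max_b W(b)-\min_b W(b).
\end{equation}

The free Green operator on $L^2(\mathbb R^3;\mathbb C^3)$ is $K=\xi^2(\nabla\times\nabla\times+\,\xi^2)^{-1}$. Its Fourier symbol is $(\xi^2+{\bf qq})/(\xi^2+q^2)$, so $0\le K\le1$. Let $\chi_j$ equal $\epsilon_j(i\xi)-1$ in $\Omega_j$ and zero elsewhere. The exact energy is~\cite{KK,Rahi}
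\begin{equation}
E_C=\frac{\hbar}{2\pi}\int_0^\infty\! d\xi\;{\rm Tr}\ln(1-T_1KT_2K),\qquad
T_j=\chi_j^{1/2}\big(1+\chi_j^{1/2}K\chi_j^{1/2}\big)^{-1}\chi_j^{1/2}.
\label{TGTG}
\end{equation}
This formula, taken per unit area, is our starting point. The approximation of Ref.~\cite{AM} keeps the first term of the logarithm and replaces $T_j$ by the local factor $\chi_j/(1+\chi_j/3)$.

It is convenient to pass to plane waves. Let ${\bf k}$ be the lateral wave vector and $\kappa=\sqrt{\xi^2+k^2}$. Define ${\bf e}_s=\hat{\bf z}\times\hat{\bf k}$ and ${\bf e}_p=(\kappa\hat{\bf k}+ik\hat{\bf z})/\xi$. For $z>z'$, integration over $q_z$ gives
\begin{equation}
K({\bf k};z,z')=\frac{\xi^2}{2\kappa}\,e^{-\kappa(z-z')}\sum_{\sigma=s,p}{\bf e}_\sigma{\bf e}_\sigma .
\end{equation}
Hence the block of $K$ that leads from $\Omega_1^+$ to $\Omega_2^+$ is $J_2UJ_1^\dagger$. Here $U=e^{-\kappa d}$ acts on amplitudes $\psi_\sigma({\bf k})$ in $L^2(\mathbb R^2;\mathbb C^2)$, and $J_1,J_2$ are the bounded maps
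\begin{equation}
J_1\psi=\frac{\xi\,\theta(-z)\,e^{\kappa z}}{\sqrt{2\kappa}}\sum_\sigma{\bf e}_\sigma^*\psi_\sigma,\qquad
J_2\psi=\frac{\xi\,\theta(z-d)\,e^{-\kappa(z-d)}}{\sqrt{2\kappa}}\sum_\sigma{\bf e}_\sigma\psi_\sigma .
\end{equation}
We put
\begin{equation}
R_j=J_j^\dagger T_jJ_j,\qquad M_j=U^{1/2}R_jU^{1/2}.
\end{equation}
An incident wave $J_j\psi$ produces the scattered field $-KT_jJ_j\psi$, so $-R_j$ is the reflection operator at the crest plane. For the flat body $\Omega_j^+$, the operator $R_j$ is multiplication by the Fresnel amplitudes
\begin{equation}
r_{js}=\frac{\kappa_j-\kappa}{\kappa_j+\kappa},\qquad
r_{jp}=\frac{\epsilon_j\kappa-\kappa_j}{\epsilon_j\kappa+\kappa_j},\qquad
\kappa_j=\sqrt{\epsilon_j\xi^2+k^2},
\end{equation}
which lie between $0$ and $1$. We denote the corresponding $M_j$ by $M_j^+=r_{j\sigma}e^{-\kappa d}$.

For an operator $X$ that commutes with the lattice translations, the trace per unit area is $\tau(X)=|\mathcal C|^{-1}{\rm Tr}(1_{\mathcal C}X1_{\mathcal C})$, where $\mathcal C$ is a unit cell. It equals the Brillouin zone integral of the traces of the Bloch blocks. It is therefore cyclic, and $\tau(XY)\ge0$ when $X,Y\ge0$. For a multiplier $m_\sigma({\bf k})$ it equals $\int\frac{d^2k}{(2\pi)^2}\sum_\sigma m_\sigma$. Equation~(\ref{TGTG}) now reads
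\begin{equation}
W=\frac{\hbar}{2\pi}\int_0^\infty\! d\xi\;\Phi(M_1,M_2),\qquad
\Phi(M_1,M_2)=\sum_{n=1}^\infty\frac1n\,\tau\big[(M_1M_2)^n\big].
\label{W}
\end{equation}
For flat plates at distance $\ell$ this is the Lifshitz energy
\begin{equation}
W_L(\ell)=-\frac{\hbar}{2\pi}\int_0^\infty\! d\xi\int\!\frac{d^2k}{(2\pi)^2}\sum_\sigma\ln\big(1-r_{1\sigma}r_{2\sigma}e^{-2\kappa\ell}\big)\le\frac{\pi^2\hbar c}{720\,\ell^3}.
\label{WL}
\end{equation}

We need three facts about Eq.~(\ref{W}). The first is elementary. Related positivity and monotonicity properties are used in Refs.~\cite{KK,Venkataram}.

\medskip\noindent
{\bf Lemma 1.} {\it If $\Omega_j'\subset\Omega_j\subset\Omega_j^+$, then $0\le M_j'\le M_j\le M_j^+\le U$.}

\noindent{\it Proof.}
Replace $\chi$ by $\chi+\eta$ with $\eta>0$. Then $T=[(\chi+\eta)^{-1}+K]^{-1}$. Inversion reverses the order of positive operators, so $T$ is positive and increases with $\chi$. Both properties survive the norm limit $\eta\to0$, and pass from $T_j$ to $M_j$. $\square$

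\medskip
Since $\|U\|=e^{-\xi d}<1$ and $\tau(U)<\infty$, the series for $\Phi$ converges geometrically and may be differentiated term by term.

The second fact is the central one. For nested admissible bodies $\Omega_1'\subset\Omega_1$ and $\Omega_2'\subset\Omega_2$, define
\begin{equation}
\mathcal D(\Omega_1',\Omega_1;\Omega_2',\Omega_2)=W(\Omega_1,\Omega_2)-W(\Omega_1',\Omega_2)-W(\Omega_1,\Omega_2')+W(\Omega_1',\Omega_2').
\end{equation}
In pairwise summation, $\mathcal D$ is the binding energy between the added pieces $\Omega_1\setminus\Omega_1'$ and $\Omega_2\setminus\Omega_2'$. In the exact theory that identification fails, but the sign persists.

\medskip\noindent
{\bf Lemma 2.} {\it The exact energy satisfies $0\le W\le W_L(d)$ and}
\begin{equation}
\mathcal D(\Omega_1',\Omega_1;\Omega_2',\Omega_2)\ge0 .
\label{key}
\end{equation}

\noindent{\it Proof.}
For $0\le M,N\le U$ put
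\begin{equation}
X(M,N)=\sum_{n=0}^\infty(MN)^nM=(1-MN)^{-1}M .
\label{X}
\end{equation}
For small $\eta>0$ we have $X(M+\eta,N)=[(M+\eta)^{-1}-N]^{-1}$, and the operator in brackets is strictly positive. Letting $\eta\to0$, we see that $X(M,N)$ is positive and increases with $M$ and with $N$.

Let $N_t=M_2'+t(M_2-M_2')$. By cyclicity of $\tau$,
\begin{equation}
\frac{d}{dt}\Phi(M,N_t)=\tau\big[X(M,N_t)\,(M_2-M_2')\big].
\label{der}
\end{equation}
By Lemma 1 this is nonnegative. As $\Phi$ is symmetric, it increases in each argument, which gives $0\le W\le W_L(d)$. Now subtract Eq.~(\ref{der}) for $M=M_1'$ from Eq.~(\ref{der}) for $M=M_1$, and integrate:
\begin{equation}
\mathcal D=\frac{\hbar}{2\pi}\int_0^\infty\! d\xi\int_0^1\! dt\;\tau\Big\{\big[X(M_1,N_t)-X(M_1',N_t)\big]\,(M_2-M_2')\Big\}.
\end{equation}
Both factors under the trace are positive operators. $\square$

\medskip
The third fact is that the proximity force approximation (PFA) becomes exact at long periods. This is commonly assumed. We include a proof because the optimality of our bounds depends on it.

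\medskip\noindent
{\bf Lemma 3.} {\it Let $p_j(s)\in[0,D_j]$ have period one and finitely many discontinuities per period. For $\Omega_1=\{z<-p_1(x/\lambda)\}$ and $\Omega_2=\{z>d+p_2(x/\lambda-b)\}$,}
\begin{equation}
\lim_{\lambda\to\infty}W(b)=\int_0^1\! ds\;W_L\big(d+p_1(s)+p_2(s-b)\big).
\label{PFA}
\end{equation}

\noindent{\it Proof.}
Fix $\xi>0$ and $n$. Write $(M_1M_2)^n=U^{1/2}Y_nU^{1/2}$, where $Y_n=R_1UR_2U\cdots R_1UR_2$ has norm at most $e^{-(2n-1)\xi d}$. Let $u_\sigma$ be the convolution kernel of $U^{1/2}$, centered at the origin and placed in polarization $\sigma$. It is square integrable, and
\begin{equation}
\tau\big[(M_1M_2)^n\big]=\int_0^1\! ds\sum_\sigma\big\langle u_\sigma,\,Y_n^{(s)}u_\sigma\big\rangle ,
\label{local}
\end{equation}
where $Y_n^{(s)}$ is computed with both bodies translated by $-s\lambda$.

Suppose that $p_1$ is continuous at $s$ and $p_2$ at $s-b$. As $\lambda\to\infty$, the translated $\chi_j$ converge almost everywhere to those of flat half-spaces with surfaces at $z=-p_1(s)$ and $z=d+p_2(s-b)$. They are uniformly bounded, so the operators $\chi_j^{1/2}$ converge strongly. The inverses in Eq.~(\ref{TGTG}) have norm at most one, so they also converge strongly, by the resolvent identity. The same then holds for $T_j$, $R_j$, and $Y_n^{(s)}$.

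The integrand of Eq.~(\ref{local}) thus tends to its flat-plate value for almost every $s$. The bound on $\|Y_n\|$ lets us pass the limit through the integral over $s$ and the sum over $n$. The bound $0\le\Phi\le\Phi(U,U)$ does the same for the integral over $\xi$. $\square$

\section{Results}

The scale of the lateral interaction is set by the flat-plate quantity
\begin{equation}
\Delta=W_L(d)-W_L(d+D_1)-W_L(d+D_2)+W_L(d+D_1+D_2).
\label{Delta}
\end{equation}
Expanding the logarithm in Eq.~(\ref{WL}) shows that $0<\Delta\le W_L(d)$. For shallow corrugations $\Delta\simeq D_1D_2W_L''(d)$, and for infinitely deep ones $\Delta=W_L(d)$.

We define the reduced energy $I(\Omega_1,\Omega_2)=\mathcal D(\Omega_1^-,\Omega_1;\Omega_2^-,\Omega_2)$. It differs from $W$ by three terms, each involving a flat plate and hence independent of $b$. Note that $I(\Omega_1^+,\Omega_2^+)=\Delta$. To each grating we assign an effective filling fraction,
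\begin{equation}
\phi_1=I(\Omega_1,\Omega_2^+)/\Delta,\qquad \phi_2=I(\Omega_1^+,\Omega_2)/\Delta .
\end{equation}
These numbers require only grating--plane and plane--plane energies.

First, we solve the optimization problem for the barrier. By a rectangular grating with ridge fraction $f_j$ we mean the profile with $p_j(s)=0$ for $|s|<f_j/2$ and $p_j(s)=D_j$ in the rest of the period.

\medskip\noindent
{\bf Theorem 1.} {\it For every admissible pair and every lateral displacement,}
\begin{equation}
\max(0,\phi_1+\phi_2-1)\le I/\Delta\le\min(\phi_1,\phi_2).
\label{FH}
\end{equation}
{\it Consequently}
\begin{equation}
B\le\Delta\,\min(\phi_1,\phi_2,1-\phi_1,1-\phi_2)\le\frac{\Delta}{2}.
\label{barrier}
\end{equation}
{\it For rectangular gratings with $\lambda\to\infty$, one has $\phi_j\to f_j$ and $B\to\Delta\min(f_1,f_2,1-f_1,1-f_2)$. Hence}
\begin{equation}
\sup_{\rm profiles,\ periods}B=\frac{\Delta}{2},\qquad
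\sup_{\rm profiles,\ periods,\ depths,\ materials}B=\frac{\pi^2\hbar c}{1440\,d^3}.
\label{sup}
\end{equation}

\noindent{\it Proof.}
The definitions give
\begin{eqnarray}
I&=&\mathcal D(\Omega_1^-,\Omega_1;\Omega_2^-,\Omega_2),\nonumber\\
\phi_1\Delta-I&=&\mathcal D(\Omega_1^-,\Omega_1;\Omega_2,\Omega_2^+),\nonumber\\
\phi_2\Delta-I&=&\mathcal D(\Omega_1,\Omega_1^+;\Omega_2^-,\Omega_2),\nonumber\\
(1-\phi_1-\phi_2)\Delta+I&=&\mathcal D(\Omega_1,\Omega_1^+;\Omega_2,\Omega_2^+).
\end{eqnarray}
All four expressions are nonnegative by Lemma 2, which proves Eq.~(\ref{FH}). The interval in Eq.~(\ref{FH}) does not depend on $b$, and its length is $\min(\phi_1,\phi_2,1-\phi_1,1-\phi_2)$. This proves Eq.~(\ref{barrier}).

For rectangular gratings, let $w(b)$ be the fraction of a period in which ridge faces ridge. Applying Lemma 3 to the four terms of $I$ gives
\begin{equation}
I(b)\to\Delta\,w(b),\qquad\phi_j\to f_j .
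\label{overlap}
\end{equation}
Since $w(0)=\min(f_1,f_2)$ and $w(1/2)=\max(0,f_1+f_2-1)$, both ends of Eq.~(\ref{FH}) are reached in the limit. The choice $f_1=f_2=1/2$ gives the first supremum. For the second, take $D_j=\infty$ and the plasma model with $\omega_p\to\infty$. Then $W_L(d)$ increases to the bound in Eq.~(\ref{WL}). $\square$

\medskip
Thus no profile, however elaborate and at whatever period, improves on the PFA barrier of the half-filled rectangular grating. A force that exceeds $F$ in magnitude throughout a stroke of length $L$ must obey $FL/A\le\Delta/2$. The theorem also restricts nearly optimal designs: $B\ge(\frac12-\eta)\Delta$ requires $|\phi_j-\frac12|\le\eta$ for both gratings.

For comparison, expand Eq.~(\ref{PFA}) to leading order in the depths. The part that depends on $b$ is $W_L''(d)\int_0^1p_1(s)p_2(s-b)\,ds$. Its range is $\Delta/4$ for two sinusoids and $\Delta/8$ for two sawteeth. In this regime these profiles reach one half and one quarter of the optimum, respectively.

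Next, we consider the peak force. Theorem 1 alone does not bound it, since the period may be short.

\medskip\noindent
{\bf Theorem 2.} {\it For every admissible pair, $W(b)$ is continuously differentiable, and}
\begin{equation}
\frac{|F^{\rm lat}|}{A}\le\frac12\sqrt{\mathcal N_0\,\mathcal N_2}\le\frac{\sqrt{\zeta(3)\zeta(5)}}{16\pi^2}\,\frac{\hbar c}{d^4},
\label{peak}
\end{equation}
{\it where $\zeta$ is the Riemann zeta function and}
\begin{equation}
\mathcal N_m=\frac{\hbar}{2\pi}\int_0^\infty\! d\xi\int\!\frac{d^2k}{(2\pi)^2}\sum_\sigma k_x^m\,\nu_\sigma,\qquad
\nu_\sigma=\frac{r_{1\sigma}r_{2\sigma}e^{-2\kappa d}}{1-r_{1\sigma}r_{2\sigma}e^{-2\kappa d}} .
\end{equation}

\noindent{\it Proof.}
A displacement $x_0=b\lambda$ changes $M_2$ into $e^{-ik_xx_0}M_2e^{ik_xx_0}$. Because $M_2$ carries a factor $U^{1/2}$ on each side, this is smooth in $x_0$ in the trace norm of $\tau$. Its derivative is $Y=-i[k_x,M_2]$, where $M_2$ now denotes the displaced operator. As in Eq.~(\ref{der}),
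\begin{equation}
\partial\Phi/\partial x_0=\tau(XY),\qquad X=X(M_1,M_2).
\end{equation}

We bound $Y$ first. The operator $S=M_2-M_2^+/2$ satisfies $-M_2^+/2\le S\le M_2^+/2$, and $Y=-i[k_x,S]$ because $M_2^+$ commutes with $k_x$. For any amplitude $\psi$ in the domain of $k_x$ and any $t>0$,
\begin{equation}
|\langle\psi,Y\psi\rangle|\le2|\langle k_x\psi,S\psi\rangle|
\le\big\|(M_2^+)^{1/2}k_x\psi\big\|\,\big\|(M_2^+)^{1/2}\psi\big\|
\le\langle\psi,Z\psi\rangle,
\end{equation}
where $Z=\frac12(t+k_x^2/t)M_2^+$. Thus $-Z\le Y\le Z$.

By the monotonicity of Eq.~(\ref{X}), $0\le X\le X^+$, where $X^+=X(M_1^+,M_2^+)$ is a multiplier. The trace $\tau(X^+M_2)$ is unchanged by displacements, so $\tau(X^+Y)=0$. Therefore
\begin{eqnarray}
2|\tau(XY)|&=&\big|\tau(XY)-\tau[(X^+-X)Y]\big|\nonumber\\
&\le&\tau(XZ)+\tau[(X^+-X)Z]\;=\;\tfrac12\,\tau\big[(t+k_x^2/t)\,\nu\big],
\end{eqnarray}
where we used $X^+M_2^+=\nu$. The right side is integrable in $\xi$ and independent of $x_0$. We may thus differentiate under the integral in Eq.~(\ref{W}), and we obtain $|F^{\rm lat}|/A\le(t\mathcal N_0+\mathcal N_2/t)/4$. The choice $t=\sqrt{\mathcal N_2/\mathcal N_0}$ gives the first inequality.

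The $\mathcal N_m$ increase with $r_{1\sigma}r_{2\sigma}$. For $r_{1\sigma}r_{2\sigma}=1$, polar coordinates in $(\xi,{\bf k})$ give
\begin{equation}
\mathcal N_0=\frac{\hbar c}{2\pi^2}\int_0^\infty\!\frac{\kappa^2\,d\kappa}{e^{2\kappa d}-1}=\frac{\zeta(3)\hbar c}{8\pi^2d^3},\qquad
\mathcal N_2=\frac{\hbar c}{6\pi^2}\int_0^\infty\!\frac{\kappa^4\,d\kappa}{e^{2\kappa d}-1}=\frac{\zeta(5)\hbar c}{8\pi^2d^5}.
\end{equation}
This proves the second inequality. $\square$

\medskip
The ratio of the last member of Eq.~(\ref{peak}) to the ideal pressure $\pi^2\hbar c/(240\,d^4)$ is $\sqrt{\zeta(3)\zeta(5)}/[6\zeta(4)]<0.172$. At $d=100$~nm, no admissible pair has a lateral force above $2.24\;{\rm N\,m^{-2}}$ or a barrier above $2.2\times10^{-7}\;{\rm J\,m^{-2}}$.

The power $d^{-4}$ is optimal. For constant permittivities and $D_j=\infty$ the problem is scale invariant. By Theorem 1, some fixed ratio $\lambda/d$ then gives $B\ge W_L(d)/4$, and the peak force per unit area is at least $B/\lambda$.

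We now turn to rectangular gratings, for which there is a sharp bound on the force as well. Let $\Pi_f$ be the set of displacements in one period at which the ridges overlap partially, that is, $w'(b)=\pm1$. For $f_1=f$ it consists of two intervals, each of length $m(f)=\min(f,f_2,1-f,1-f_2)$.

\medskip\noindent
{\bf Theorem 3.} {\it Let plate 1 be rectangular with ridge fraction $f$, and let plate 2 be any admissible body. At every period,}
\begin{equation}
\int_0^1\! df\;\max_b\frac{|F^{\rm lat}|}{A}\le\frac{\Delta}{\lambda}.
\label{duty}
\end{equation}
{\it If plate 2 is also rectangular, with fixed $0<f_2<1$, the ratio of the two sides tends to one as $\lambda\to\infty$. Moreover,}
\begin{equation}
\lim_{\lambda\to\infty}\int_0^1\! df\int_{\Pi_f}\! db\;\left|\frac{\lambda F^{\rm lat}}{A\,\Delta}-w'(b)\right|=0 .
\label{plateau}
\end{equation}

\noindent{\it Proof.}
Write $\phi(f)$ for $\phi_1$, and $g=\lambda F^{\rm lat}/(A\Delta)$. The strong convergence argument of Lemma 3 shows that $W$ is continuous in $(f,b)$, so the integrands are measurable. By Lemma 2, $\phi(f)$ is nondecreasing, with $\phi(0)=0$ and $\phi(1)=1$.

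Take two copies of plate 1 that differ by a shift $\delta\lambda$, with $0<\delta<\min(f,1-f)$. Their union $\tilde\Omega$ is a rectangular grating with ridge fraction $f+\delta$. If $\Omega$ is either copy, Lemma 2 gives
\begin{eqnarray}
0&\le& I(\tilde\Omega,\Omega_2)-I(\Omega,\Omega_2)\nonumber\\
&\le& I(\tilde\Omega,\Omega_2^+)-I(\Omega,\Omega_2^+)\;=\;\Delta\,[\phi(f+\delta)-\phi(f)].
\end{eqnarray}
The reduced energies of the two copies therefore lie in one interval of this length, so
\begin{equation}
|W(b+\delta)-W(b)|\le\Delta\,[\phi(f+\delta)-\phi(f)].
\end{equation}
Letting $\delta\to0$, we find $\max_b|g|\le\phi'(f)$ for almost every $f$. Since $\int_0^1\phi'\,df\le1$, Eq.~(\ref{duty}) follows.

For rectangular plate 2, put $Q(f)=\int_{\Pi_f}w'g\,db$. This is a sum of two energy differences divided by $\Delta$. Hence $|Q|\le1$ by Theorem 1, and $Q\to2m$ by Eq.~(\ref{overlap}). We also have
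\begin{equation}
Q/(2m)\le\max_b|g|\le\phi' .
\end{equation}
Along any sequence $\lambda\to\infty$, it follows that $\liminf\max_b|g|\ge1$. Fatou's lemma then shows that Eq.~(\ref{duty}) is saturated.

Likewise $\liminf\phi'\ge1$ almost everywhere, so $\int(1-\phi')_+\,df\to0$. Together with $\int\phi'\,df\le1$, this gives $\int|\phi'-1|\,df\to0$. Finally, $\phi'-w'g\ge0$, and
\begin{equation}
\int_0^1\! df\int_{\Pi_f}\! db\;(\phi'-w'g)=\int_0^1\! df\;(2m\phi'-Q)\to0 .
\end{equation}
On $\Pi_f$ we have $|g-w'|\le(\phi'-w'g)+|\phi'-1|$, which proves Eq.~(\ref{plateau}). $\square$

\medskip
The force plateau found in Ref.~\cite{AM} is thus a property of the exact theory at long periods, in the mean sense of Eq.~(\ref{plateau}). Its height is $\Delta/\lambda$, with the full Lifshitz energies in Eq.~(\ref{Delta}). This is the PFA value, which the numerical results of Ref.~\cite{BE} approach for ideal metals. For the fractions $f_1=f_2=5/9$ of Ref.~\cite{AM}, $\Pi_f$ is the range $0<|b|<4/9$, consistent with the plateau reported there for $0.05<|b|<0.4$. The limiting barrier of that design is $4\Delta/9$, or $8/9$ of the optimum.

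Lemma 2 also bears on the comparison with the PFA for shallow corrugations. In second order perturbation theory, the exact lateral force between sinusoids of wave number $k$ is $G(k)/G(0)$ times the PFA force~\cite{Rodrigues}. Here $G$ is a real and even response function, with $G(0)=W_L''(d)$ in our sign convention. Rodrigues {\it et al.} found numerically that this ratio is below one for the plasma model.

Consider profiles $\eta p_j$, where the $p_j$ are nonnegative trigonometric polynomials with Fourier coefficients $\hat p_{j,n}$. At order $\eta^2$, the inequality $\mathcal D(\Omega_1,\Omega_1^+;\Omega_2,\Omega_2^+)\ge0$ reads $\sum_nG(nk)\,\hat p_{1,n}\hat p_{2,n}^*\ge0$. Choose $p_1=1\pm\cos kx$, and let $p_2$ be the Fej\'er kernel with $\hat p_{2,n}=(1-|n|/N)_+$. Then $G(0)\pm(1-1/N)G(k)\ge0$ for all $N$, and so
\begin{equation}
|G(k)|\le G(0).
\end{equation}
At this order the PFA never underestimates the lateral force, for any of the materials considered here.

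\subsection{Discussions}

Inequality~(\ref{key}) says that the energy behaves like a joint distribution function of the two bodies. In that language, Eq.~(\ref{FH}) is the Fr\'echet--Hoeffding bound of probability theory~\cite{Nelsen}. The inequality is also an analogue of the positivity of conditional mutual information. For scalar fields, the link between Casimir free energies and information inequalities was developed in Ref.~\cite{Maghrebi}. The new steps here are the two-body inequality for the electromagnetic field and its use to obtain optimal lateral bounds.

The upper bounds extend in three directions. Lemma 1 uses only the order of the susceptibilities, so Theorems 1 and 2 also cover composite plates whose susceptibility lies between those of $\Omega_j^-$ and $\Omega_j^+$. Lemma 2 holds at each frequency separately. Hence Eqs.~(\ref{FH}) and (\ref{barrier}) hold for the free energy at any temperature, provided that the zero-frequency terms are defined as limits $\xi\to0^+$. Finally, $\phi_j$ and $W-I$ are unchanged when a plate is rotated in its plane, and two uniaxial gratings at a nonzero angle have a common lattice. Their energies at all angles and displacements therefore lie in one interval of length at most $\Delta/2$. This limits the work of the Casimir torque, and the energy jump at zero angle found in Ref.~\cite{Antezza}.

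Several questions remain open. We have no rate for the limit $\lambda\to\infty$, and we prove optimality only at zero temperature. We do not claim that the constant in Eq.~(\ref{peak}) is optimal. Interpenetrating gratings~\cite{Wang}, which cannot slide through a full period, are outside our setting. So are magnetic plates, for which $R_j$ need not be positive.

In summary, the lateral Casimir barrier between nonmagnetic corrugated plates is at most half of a second difference of Lifshitz energies, and half-filled rectangular gratings approach this limit. The lateral force is bounded by flat-plate quantities as well. Geometry can shape the force in many ways, but the work available to a Casimir machine in one stroke is limited by the materials, the gap, and the depths alone.

\end{document}
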